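\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exam}[thm]{Example}

\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\L{\mathcal{L}}
\def\M{\mathbb{M}}
\def\AC{\mathbb{A}}
\def\CH{\mathbb{C}}
\def\coc{{}^{\frown}}
\def\res{{\upharpoonright}}
\def\tp{\operatorname{tp}}

\title{On Chain Conditions and the Antichain Tree Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the antichain tree property (ATP) is detected by the chain conditions of forcing with definable sets. First, we prove in ZFC that if $T$ is NATP and $\kappa>|T|$ is regular, then a poset of finite consistent sets of formulas whose finite powers are $\kappa$-cc is $\kappa$-Knaster, and has precaliber $\kappa$ when $\kappa$ is countably closed. If there is a $\kappa$-Suslin tree, this characterizes NATP. A variant concerning the specialization of trees characterizes NATP in ZFC. At an inaccessible cardinal carrying a Suslin tree, TP$_2$, ATP and SOP$_1$ are exactly the three gaps in a sequence of four classical chain conditions.

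Second, we find a form of Kim's lemma which is equivalent to NATP.
\end{abstract}

\maketitle

\section{Introduction}

A theory which is not simple has TP$_2$ or SOP$_1$, and the absence of either property leads to a theory of independence \cite{CK,KR}. Ahn and Kim isolated a configuration which implies both.

\begin{dfn}\cite[Definition 4.1]{AK}
A formula $\varphi(x,y)$ has the {\it antichain tree property} (ATP) if there are parameters $(a_\eta)_{\eta\in 2^{<\omega}}$ such that, for $X\subseteq 2^{<\omega}$, the set $\{\varphi(x,a_\eta):\eta\in X\}$ is consistent exactly when $X$ is an antichain. A theory is {\it NATP} if no formula has ATP.
\end{dfn}

Ahn, Kim and Lee \cite{AKL} proposed NATP as a dividing line, guided by the slogan ``NATP = NSOP$_1$ + NTP$_2$''. Many constructions are now known to preserve NATP \cite{AKL,AKLL,Kim}, and it has consequences for Kim-dividing \cite{KL,Han}. But two of the usual marks of a dividing line have been missing. One is an {\it outside} characterization, that is, an answer to a test problem whose statement involves no pattern of formulas. The other is an equivalent form of Kim's lemma. Hanson \cite{Han} derived from NATP a Kim's lemma and forms of local character, and left the converses open. This paper supplies both kinds of characterization.

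The test problem is the following. Given a set $\F$ of formulas with parameters in a model of $T$, let $Q(\F)$ be the set of its finite consistent subsets, ordered by reverse inclusion. We call such a poset a {\it $T$-poset}. It is the natural forcing for adding a type made of formulas in $\F$. We ask which chain conditions can be told apart by $T$-posets.

For an inaccessible cardinal $\kappa$, the solid implications below hold for all posets. Here {\it bounded} means $\mu$-cc for some $\mu<\kappa$, and {\it powerfully $\kappa$-cc} means that all finite powers are $\kappa$-cc.

\begin{center}
\begin{tikzcd}[column sep=2.2em]
\text{bounded}\arrow[r] & \text{precaliber }\kappa\arrow[r]\arrow[l,dashed,bend left=30,"\mathrm{NTP}_2"] & \text{powerfully $\kappa$-cc}\arrow[r]\arrow[l,dashed,bend left=30,"\mathrm{NATP}"] & \text{$\kappa$-cc}\arrow[l,dashed,bend left=30,"\mathrm{NSOP}_1"]
\end{tikzcd}
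\end{center}

\noindent We prove that if $\kappa>|T|$ and there is a $\kappa$-Suslin tree, then {\it each dashed implication holds for all $T$-posets if and only if $T$ has the property written on it} (Theorem \ref{thm:gaps}). The four conditions coincide exactly when $T$ is simple.

The paper has two parts. Section \ref{sec:cc} treats chain conditions, and its results on NATP need no large cardinal.
\begin{itemize}
\item If $T$ is NATP and $\kappa>|T|$ is regular, then every powerfully $\kappa$-cc $T$-poset has property $K_n(\kappa)$ for all $n$. It has precaliber $\kappa$ if $\kappa$ is countably closed, for instance if $\kappa=(2^{|T|})^+$ (Corollary \ref{cor:knaster}). This is a theorem of ZFC.
\item The converse holds whenever there is a $\kappa$-Suslin tree (Theorem \ref{thm:char}). So a countable theory is NATP if and only if ``powerfully ccc implies Knaster'', a consequence of Martin's axiom, holds for its posets in every generic extension.
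\item In ZFC, a countable theory $T$ is NATP if and only if no powerfully ccc $T$-poset specializes a non-special tree (Theorem \ref{thm:special}, which covers all languages).
\end{itemize}
In Section \ref{sec:kim} we prove that $T$ is NATP if and only if Kim-dividing is witnessed by every sequence obtained by repeated doubling along heir-coheirs (Theorem \ref{thm:kim}). Section \ref{sec:ex} contains examples and questions.

Chain conditions entered this subject with Shelah's work on simple theories \cite{Sh80a}, see also \cite{Cas}, and forcing was used as a test for classifiability in \cite{BLS}. Our result for NSOP$_1$ is close in spirit to the local character of Kim-independence \cite{KRS}, although its proof uses no independence theory. For NTP$_2$, Chernikov and Jiang \cite{CJ} refuted Adler's conjecture that it is detected by the two-cardinal function counting partial types, and gave a finitary counting characterization. Garc\'ia and Mennuni \cite{GM} describe tree properties by embeddings of fixed posets into interpretable ones, which is a different use of posets. The closest earlier work is \cite{Han}. We take from it the scheme of building a tree by joining two smaller trees and adding a root, and Section \ref{sec:kim} adapts its arguments for the comb tree property. The set-theoretic examples we use are classical. The main new step is Lemma \ref{lem:atp}, which extracts an antichain tree from a chain condition on finite powers.

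\section{Preliminaries and notations}

Throughout, $T$ is a complete $\L$-theory with infinite models, $|T|=|\L|+\aleph_0$, and $\M$ is a monster model. The letter $\kappa$ denotes a regular uncountable cardinal. We use \cite{Jech} for standard set theory. We begin with trees and tree properties.

\begin{nota}
A {\it tree} is a partial order $U$ in which the predecessors of each node are well ordered. In $\omega^{<\omega}$ we write $\unlhd$ for the order and $\eta\coc\nu$ for concatenation.
\begin{enumerate}
\item[(i)] An {\it antichain} is a set of pairwise incomparable nodes, possibly empty. We use this word only for trees.
\item[(ii)] $U$ is {\it $\lambda$-special} if it is a union of $\lambda$ antichains.
\item[(iii)] A {\it $\kappa$-Suslin tree} is a tree of height $\kappa$ with no chain or antichain of size $\kappa$. As usual, we may assume that each node has at least two immediate successors and has extensions on all higher levels.
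\item[(iv)] Two tuples in $\omega^{<\omega}$ are {\it strongly isomorphic} if they have the same quantifier-free type in the language $\{\unlhd,<_{lex},\wedge\}$. A family $(a_\eta)_{\eta\in\omega^{<\omega}}$ is {\it strongly indiscernible over $B$} if strongly isomorphic tuples index tuples of the same type over $B$.
\end{enumerate}
\end{nota}

\begin{dfn}
Let $\varphi(x,y)$ be a formula.
\begin{enumerate}
\item[(i)] It has TP$_2$ if there is $(a_{i,j})_{i,j<\omega}$ such that $\{\varphi(x,a_{i,g(i)})\}_{i<\omega}$ is consistent for each $g\in\omega^\omega$, and $\{\varphi(x,a_{i,j}),\varphi(x,a_{i,l})\}$ is inconsistent for $j\ne l$.
\item[(ii)] It has SOP$_1$ if there is $(a_\eta)_{\eta\in2^{<\omega}}$ such that the instances along each path are consistent, and $\{\varphi(x,a_{\eta\coc1}),\varphi(x,a_{\eta\coc0\coc\nu})\}$ is inconsistent for all $\eta,\nu$.
\item[(iii)] It has SOP$_2$ if there is $(a_\eta)_{\eta\in2^{<\omega}}$ such that $\{\varphi(x,a_\eta):\eta\in X\}$ is consistent exactly when $X$ is a chain.
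\item[(iv)] It has $k$-ATP if there is $(a_\eta)_{\eta\in2^{<\omega}}$ such that $\{\varphi(x,a_\eta):\eta\in X\}$ is consistent when $X$ is an antichain and inconsistent when $X$ is a chain of size $k$.
\end{enumerate}
A theory has one of these properties if some formula does.
\end{dfn}

\begin{fact}\label{fact:trees}
\begin{enumerate}
\item[(i)] {\rm\cite[Lemma 3.20]{AKL}} If $T$ has $k$-ATP for some $k\ge2$, then $T$ has ATP.
\item[(ii)] {\rm\cite{DS,Mut}} $T$ has SOP$_1$ if and only if it has SOP$_2$.
\item[(iii)] {\rm\cite{Sh90,DS}} $T$ is simple if and only if it is NTP$_2$ and NSOP$_1$.
\item[(iv)] {\rm\cite{KKS,TT}} For every $B$ and $(a_\eta)_{\eta\in\omega^{<\omega}}$, there is a tree $(b_\eta)_{\eta\in\omega^{<\omega}}$, strongly indiscernible over $B$, which is {\rm based on $(a_\eta)$ over $B$}. This means that an $\L(B)$-formula holds of $b_{\bar\eta}$ whenever it holds of $a_{\bar\nu}$ for all $\bar\nu$ strongly isomorphic to $\bar\eta$.
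\end{enumerate}
\end{fact}

Next we recall the chain conditions. Smaller conditions are stronger, and powers of a poset are ordered coordinatewise.

\begin{dfn}
Let $P$ be a poset and $(p_\alpha)_{\alpha<\kappa}$ a sequence in $P$. A set $X\subseteq\kappa$ is {\it $n$-linked} if any at most $n$ of the conditions $p_\alpha$, $\alpha\in X$, have a common extension. It is {\it centered} if it is $n$-linked for all $n$.
\begin{enumerate}
\item[(i)] $P$ is {\it $\kappa$-cc} if it has no $\kappa$ pairwise incompatible conditions. It is {\it bounded} (below $\kappa$) if it is $\mu$-cc for some $\mu<\kappa$.
\item[(ii)] $P$ is {\it powerfully $\kappa$-cc} if $P^m$ is $\kappa$-cc for all $m<\omega$. It is {\it productively $\kappa$-cc} if its product with every $\kappa$-cc poset is $\kappa$-cc.
\item[(iii)] $P$ has {\it property $K_n(\kappa)$} if every sequence $(p_\alpha)_{\alpha<\kappa}$ has an $n$-linked set of size $\kappa$. We say {\it $\kappa$-Knaster} for $K_2(\kappa)$.
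\item[(iv)] $P$ has {\it precaliber $\kappa$} if every such sequence has a centered set of size $\kappa$.
\end{enumerate}
We say that $\kappa$ is {\it countably closed} if $\mu^{\aleph_0}<\kappa$ for all $\mu<\kappa$. Inaccessible means strongly inaccessible.
\end{dfn}

Precaliber $\kappa$ implies each $K_n(\kappa)$, $\kappa$-Knaster implies productively $\kappa$-cc, and this implies powerfully $\kappa$-cc. The following is a special case of a theorem of Shelah.

\begin{fact}\label{fact:bounded}{\rm\cite{Sh80b}, \cite[Theorem 10.1]{Kop}}
If $\kappa$ is inaccessible, then every bounded poset has precaliber $\kappa$.
\end{fact}

\begin{dfn}
Fix a countable tuple of variables. A {\it family} is a set $\F$ of formulas in these variables, with parameters in some model $M$ of $T$. A subset of $\F$ is {\it consistent} if it is finitely satisfiable in $M$. A {\it $T$-poset} is a poset of the form
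\[
Q(\F)=(\{p\subseteq\F: p\text{ is finite and consistent}\},\supseteq).
\]
For $p\in Q(\F)$, write $\bigwedge p$ as $\varphi(x,a)$ with $\varphi(x,y)\in\L$, and call $\varphi$ the {\it shape} of $p$. There are at most $|T|$ shapes.
\end{dfn}

Consistency in $M$ and the tree properties of $T$ are unchanged by forcing.

A poset $R$ {\it has meets} if it has a largest element $1$ and any two compatible conditions $r,s$ have a greatest lower bound $r\wedge s$. We write $r_1\wedge\dots\wedge r_m\neq0$ to say that $r_1,\dots,r_m$ have a common extension. A $T$-poset has meets, given by unions. So does the set of nonzero elements of the Boolean completion of any poset, and passing to the completion preserves being $\kappa$-cc and being powerfully $\kappa$-cc.

An ideal $J$ is {\it $\kappa$-complete} if it is closed under unions of fewer than $\kappa$ sets. Sets outside $J$ are called {\it positive}.

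\section{Chain conditions and tree properties}\label{sec:cc}

In this section we first give a general method for building trees of parameters from a chain condition (Lemmas \ref{lem:atp} and \ref{lem:sop}). We apply it with three different ideals, in Theorems \ref{thm:regressive}, \ref{thm:nonew} and \ref{thm:special}. We also prove the converses, and finish with NTP$_2$.

\subsection{Obtaining an antichain tree from a chain condition}

In this subsection, $J$ is a $\kappa$-complete proper ideal on a set $I$. The chain condition is used only through the following observation.

\begin{lemma}\label{lem:cc}
Let $P$ be $\kappa$-cc, let $S\subseteq I$ be positive, and let $(s_i)_{i\in S}$ be conditions in $P$. Then the set of $i\in S$ for which $\{j\in S: s_j\text{ is compatible with }s_i\}$ is positive is itself positive.
\end{lemma}
\begin{proof}
Let $S_0$ be the set of the remaining $i\in S$. Choose a maximal $X\subseteq S_0$ such that the conditions $s_i$, $i\in X$, are pairwise incompatible. Then $|X|<\kappa$, and for each $j\in S_0$ the condition $s_j$ is compatible with some $s_i$, $i\in X$. So $S_0$ is covered by fewer than $\kappa$ members of $J$, and $S\setminus S_0$ is positive.
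\end{proof}

\begin{dfn}\label{def:system}
Let $R$ be a poset with meets and $\varphi(x,y)$ a formula. Consider conditions $r_i\in R$ and parameters $a_i$, for $i\in I$. For finite $F\subseteq I$, put $r_F=\bigwedge_{i\in F}r_i$, and call $F$ {\it consistent} if $\{\varphi(x,a_i):i\in F\}$ is consistent.
\begin{enumerate}
\item[(i)] $(r_i,a_i)_{i\in I}$ is a {\it $\varphi$-system in $R$} if $F$ is consistent whenever $r_F\ne0$.
\item[(ii)] A {\it state} is a pair $(\A,S)$, where $\A\subseteq R$ is finite and nonempty, $S\subseteq I$ is positive, and $A\wedge r_i\neq0$ for all $A\in\A$ and $i\in S$. For example, $(\{1\},I)$ is a state. We write $(A,S)$ for $(\{A\},S)$.
\item[(iii)] The system is {\it $n$-obstructed} if for every state $(\A,S)$ there is a nonempty $F\subseteq S$ of size at most $n$ such that $A\wedge r_F\ne0$ for all $A\in\A$, and the set
\[
\{i\in S: F\cup\{i\}\text{ is inconsistent}\}
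\]
is positive.
\end{enumerate}
\end{dfn}

The members of $\A$ need not be compatible with each other. They will record the antichains of the part of a tree that has already been built.

\begin{rmk}\label{rmk:star}
Let $(\A,S)$ be a state, and suppose that $R^{|\A|}$ is $\kappa$-cc. For $i\in S$ put
\[
\A_i=\{A\wedge r_i:A\in\A\},\qquad N(i)=\{j\in S: A\wedge r_i\wedge r_j\ne0\text{ for all }A\in\A\}.
\]
By Lemma \ref{lem:cc} applied to $s_i=(A\wedge r_i)_{A\in\A}$, the set $S^*=\{i\in S:N(i)\text{ is positive}\}$ is positive. For each $i\in S^*$, the pair $(\A_i,N(i))$ is a state.
\end{rmk}

\begin{lemma}\label{lem:atp}
If $R$ is powerfully $\kappa$-cc and there is an $n$-obstructed $\varphi$-system in $R$, then $\bigwedge_{l<n}\varphi(x,y_l)$ has ATP.
\end{lemma}
\begin{proof}
Let $B=(F_\eta)_{\eta\in2^{<h}}$ be a family of nonempty subsets of $I$ of size at most $n$. For $X\subseteq2^{<h}$ put $B(X)=\bigcup_{\eta\in X}F_\eta$. Call $B$ an {\it $h$-tree over} a state $(\A,S)$ if each $F_\eta$ is a subset of $S$ and
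\begin{enumerate}
\item[(a)] $A\wedge r_{B(X)}\ne0$ for all $A\in\A$ and all antichains $X\subseteq2^{<h}$,
\item[(b)] $F_\eta\cup F_\nu$ is inconsistent whenever $\eta\lhd\nu$.
\end{enumerate}
In this case let $\A*B$ be the set of the conditions appearing in (a).

We show by induction on $h$ that there is an $h$-tree over every state. This suffices: we list each $F_\eta$ as an $n$-tuple, with repetitions if necessary, and apply compactness. The case $h=0$ is trivial. Assume the statement for $h$.

\medskip
\noindent{\it Claim.} Over every state $(\A,S)$ there is an $h$-tree $B$ such that $(\A*B,S')$ is a state for some $S'\subseteq S$.

\smallskip
Use the notation of Remark \ref{rmk:star}. For each $i\in S^*$, choose an $h$-tree $B^i$ over $(\A_i,N(i))$. It is also an $h$-tree over $(\A,S)$. By (a), the tuple
\[
s_i=\bigl(A\wedge r_i\wedge r_{B^i(X)}\ :\ A\in\A,\ X\text{ an antichain of }2^{<h}\bigr)
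\]
is a condition in a finite power of $R$, and this power does not depend on $i$. By Lemma \ref{lem:cc}, there is $i\in S^*$ such that the set $S'$ of those $j\in S^*$ for which $s_j$ is compatible with $s_i$ is positive. Every coordinate of $s_j$ lies below $r_j$. Hence $A\wedge r_{B^i(X)}\wedge r_j\neq0$ for all $j\in S'$ and all $A$ and $X$. So $B=B^i$ proves the claim.

\medskip
Now let $(\A,S)$ be a state. Take $F$ as in Definition \ref{def:system}(iii), and let $Z$ be the positive set of $i\in S$ such that $F\cup\{i\}$ is inconsistent. By the claim, there are an $h$-tree $B^0$ over $(\A,Z)$ and a set $Z'\subseteq Z$ such that $(\A*B^0,Z')$ is a state. By the induction hypothesis, there is an $h$-tree $B^1$ over this last state. Define $B$ on $2^{<h+1}$ by placing $F$ at the root, $B^0$ in the cone of $\langle0\rangle$, and $B^1$ in the cone of $\langle1\rangle$.

Every node of $B^0$ and $B^1$ is a nonempty subset of $Z$, so (b) holds. An antichain of $2^{<h+1}$ either consists of the root alone, or is of the form $(0\coc X_0)\cup(1\coc X_1)$ for antichains $X_0,X_1$ of $2^{<h}$. In the first case (a) holds by the choice of $F$. In the second case $A\wedge r_{B^0(X_0)}\in\A*B^0$, so $A\wedge r_{B^0(X_0)}\wedge r_{B^1(X_1)}\ne0$ by the choice of $B^1$.
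\end{proof}

The powers of $R$ were needed because $\A$ grows during the construction. For SOP$_1$, one condition at a time is enough.

\begin{lemma}\label{lem:sop}
If $R$ is $\kappa$-cc and there is an $n$-obstructed $\varphi$-system in $R$, then $\bigwedge_{l<n}\varphi(x,y_l)$ has SOP$_1$.
\end{lemma}
\begin{proof}
We show by induction on $h$ that for every state $(A,S)$ there are nonempty sets $F_\eta\subseteq S$ of size at most $n$, for $\emptyset\neq\eta\in2^{\le h}$, such that
\begin{enumerate}
\item[(a)] $A\wedge\bigwedge_{0<l\le h}r_{F_{\eta\res l}}\ne0$ for all $\eta\in2^h$,
\item[(b)] $F_{\eta\coc1}\cup F_{\eta\coc0\coc\nu}$ is inconsistent whenever both sets are defined.
\end{enumerate}
Restricting to the cone of $\langle0\rangle$ and applying compactness then gives SOP$_1$. The case $h=0$ is trivial.

Assume the statement for $h$, and let $(A,S)$ be a state. For each $i\in S^*$, apply Definition \ref{def:system}(iii) to $(A\wedge r_i,N(i))$. We get $F^i\subseteq S$ such that $A\wedge r_i\wedge r_{F^i}\ne0$ and $Z^i=\{j\in S:F^i\cup\{j\}\text{ is inconsistent}\}$ is positive. By Lemma \ref{lem:cc} applied to the conditions $A\wedge r_i\wedge r_{F^i}$, there are $i\in S^*$ and $S'\subseteq S$ such that $(A\wedge r_{F^i},S')$ is a state. By Remark \ref{rmk:star} applied to $(A,Z^i)$, there are $j\in Z^i$ and $Z'\subseteq Z^i$ such that $(A\wedge r_j,Z')$ is a state.

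Put $F_{\langle1\rangle}=F^i$ and $F_{\langle0\rangle}=\{j\}$. Above $\langle1\rangle$ and $\langle0\rangle$, place the families given by the induction hypothesis for $(A\wedge r_{F^i},S')$ and $(A\wedge r_j,Z')$ respectively. Then (a) is clear. Condition (b) holds for $\eta=\emptyset$ because every $F_{0\coc\nu}$ is a nonempty subset of $Z^i$, and for the other $\eta$ by induction.
\end{proof}

\subsection{The Knaster property and precalibers}

In this subsection we prove the structure theorems, all in ZFC.

\begin{thm}\label{thm:regressive}
Let $\kappa>|T|$ and let $Q$ be a $T$-poset. Suppose that $T$ is NATP and $Q$ is powerfully $\kappa$-cc, or that $T$ is NSOP$_1$ and $Q$ is $\kappa$-cc. Then for every $n\geq1$ and every sequence $(p_\alpha)_{\alpha<\kappa}$ in $Q$, there is a regressive function on a club of $\kappa$ all of whose fibers are $n$-linked.
\end{thm}
\begin{proof}
We use induction on $n$, for all sequences at once. The case $n=1$ is trivial. Assume the statement for $n$, and fix $(p_\alpha)_{\alpha<\kappa}$. Let $J$ consist of those $X\subseteq\kappa$ for which there are a club $C$ and a regressive function on $X\cap C$ with $(n+1)$-linked fibers. We must show that $\kappa\in J$.

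The set $J$ is closed under subsets and under nonstationary changes, and it contains every $(n+1)$-linked set. It is also closed under diagonal unions. Indeed, let $X_\xi\in J$ be witnessed by $C_\xi$ and $f_\xi$, for $\xi<\kappa$, and fix an injection $\pi:\kappa^2\to\kappa$. Let $C$ be the club of nonzero points of the diagonal intersection of the $C_\xi$ which are closed under $\pi$. For $\alpha\in C$ in the diagonal union of the $X_\xi$, put $f(\alpha)=\pi(\xi,f_\xi(\alpha))$, where $\xi<\alpha$ is least with $\alpha\in X_\xi$. Then $f$ is regressive, and each of its fibers lies in a fiber of some $f_\xi$. It follows that $J$ is a $\kappa$-complete ideal, and that a regressive function on a positive set is constant on a positive subset.

Suppose that $\kappa\notin J$. Since $|T|<\kappa$, there is a positive set $I$ such that all $p_\alpha$, $\alpha\in I$, have the same shape $\varphi$, say $\bigwedge p_\alpha=\varphi(x,a_\alpha)$. Then $(p_\alpha,a_\alpha)_{\alpha\in I}$ is a $\varphi$-system in $Q$. We show that it is $n$-obstructed with respect to the restriction of $J$ to $I$. This contradicts Lemma \ref{lem:atp} in the first case and Lemma \ref{lem:sop} in the second.

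Let $(\A,S)$ be a state. For each $A\in\A$, apply the induction hypothesis to the sequence $(A\cup p_\alpha)_{\alpha\in S}$, extended arbitrarily to $\kappa$. The resulting finitely many regressive functions are all defined and constant on some positive $S'\subseteq S$. Thus
\[
A\cup\bigcup_{\alpha\in F}p_\alpha\in Q\quad\text{for all $A\in\A$ and all $F\subseteq S'$ with $1\le|F|\le n$.}
\]
For such $F$, let $Z_F=\{\alpha\in S':F\cup\{\alpha\}\text{ is inconsistent}\}$. It remains to see that some $Z_F$ is positive. If not, then $X_\xi=\bigcup\{Z_F:\max F=\xi\}$ is in $J$ for each $\xi<\kappa$, and so is the diagonal union $D$ of the $X_\xi$. Let $E\subseteq S'\setminus D$ with $2\le|E|\le n+1$, let $\alpha=\max E$, and let $F=E\setminus\{\alpha\}$. Since $\alpha\notin D$, we have $\alpha\notin Z_F$, so $E$ is consistent. Hence $S'\setminus D$ is $(n+1)$-linked. Therefore $S'\in J$, a contradiction.
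\end{proof}

\begin{cor}\label{cor:knaster}
Under the hypotheses of Theorem \ref{thm:regressive}, $Q$ has property $K_n(\kappa)$ for all $n$. If $\kappa$ is countably closed, then $Q$ has precaliber $\kappa$.
\end{cor}
\begin{proof}
Given a sequence in $Q$, let $f_n$ be the function obtained for $n$. The first statement follows from Fodor's lemma. If $\kappa$ is countably closed, then $\kappa>\aleph_1$. So the ordinals $\alpha$ of cofinality $\omega_1$ at which all $f_n$ are defined form a stationary set, and $\sup_nf_n(\alpha)<\alpha$ for each of them. By Fodor's lemma, this supremum is equal to a fixed $\gamma<\kappa$ on a stationary set. Since $|\gamma+1|^{\aleph_0}<\kappa$, the sequence $(f_n(\alpha))_{n}$ is constant on a set of size $\kappa$. This set is centered.
\end{proof}

The next theorem is about arbitrary forcing notions, not only $T$-posets.

\begin{thm}\label{thm:nonew}
Let $\kappa>|T|$ and let $P$ be any poset. Suppose that $T$ is NATP and $P$ is powerfully $\kappa$-cc, or that $T$ is NSOP$_1$ and $P$ is $\kappa$-cc. If some condition of $P$ forces that a family $\F$ has a consistent subset of size $\kappa$, then $\F$ has a pairwise consistent subset of size $\kappa$ in the ground model.
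\end{thm}
\begin{proof}
Let $R$ be the set of nonzero elements of the completion of $P$, and let $q\in R$ force that $\dot X$ is a consistent subset of $\F$ of size $\kappa$. There are at least $\kappa$ formulas $\theta\in\F$ with $q\wedge\|\theta\in\dot X\|\neq0$. Choose $\kappa$ of them with the same shape, say $\varphi(x,a_\alpha)$ for $\alpha<\kappa$, and put $r_\alpha=q\wedge\|\varphi(x,a_\alpha)\in\dot X\|$. This is a $\varphi$-system in $R$. Let $J$ be the ideal of subsets of $\kappa$ of size less than $\kappa$.

Suppose that the conclusion fails, and let $(\A,S)$ be a state. A maximal pairwise consistent $Y\subseteq S$ has size less than $\kappa$, and each element of $S\setminus Y$ is inconsistent with some element of $Y$. So some $\beta\in Y$ is inconsistent with $\kappa$ elements of $S$. Taking $F=\{\beta\}$, we see that the system is $1$-obstructed. This contradicts Lemma \ref{lem:atp} or Lemma \ref{lem:sop}.
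\end{proof}

\subsection{Posets obtained from trees}

In this subsection we prove the converses. For a tree $U$, let $\AC(U)$ be the poset of its finite antichains and $\CH(U)$ the poset of its finite chains, both ordered by reverse inclusion. Let $\AC^\omega(U)$ be the finite support product of $\omega$ copies of $\AC(U)$. By genericity, $\AC^\omega(U)$ forces that $U$ is a union of countably many antichains.

\begin{lemma}\label{lem:realize}
Let $U$ be a tree. If $T$ has ATP, then there are $\varphi$ and distinct parameters $(a_t)_{t\in U}$ such that $\{\varphi(x,a_t):t\in X\}$ is consistent exactly when $X$ is an antichain. Consequently $\AC(U)$ and $\AC^\omega(U)$ are isomorphic to $T$-posets. If $T$ has SOP$_1$, then the first statement holds with chains in place of antichains, and $\CH(U)$ is isomorphic to a $T$-poset.
\end{lemma}
\begin{proof}
Every finite subset of $U$ embeds in $(2^{<\omega},\unlhd)$ as a partial order. So the parameters exist by compactness, using Fact \ref{fact:trees}(ii) in the case of SOP$_1$. They can be made distinct by adding a dummy coordinate. For $\AC^\omega(U)$, use the family $\{\varphi(x_l,a_t):l<\omega,\ t\in U\}$, where the $x_l$ are disjoint tuples of variables.
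\end{proof}

The following is the argument of Baumgartner, Malitz and Reinhardt \cite{BMR}. We include it because we need it for all regular $\kappa$.

\begin{lemma}\label{lem:bmr}
If $U$ has no chain of size $\kappa$, then $\AC(U)$ and $\AC^\omega(U)$ are powerfully $\kappa$-cc.
\end{lemma}
\begin{proof}
Among $\kappa$ conditions in a finite power of $\AC^\omega(U)$, there are $\kappa$ with the same finite support. So it suffices to consider conditions $p_\xi\in\AC(U)^m$, for $\xi<\kappa$. Let $w_\xi$ be the union of the coordinates of $p_\xi$. We may assume that the $w_\xi$ form a $\Delta$-system with root $w$, that the intersection of each coordinate of $p_\xi$ with $w$ does not depend on $\xi$, and that $w_\xi\setminus w=\{t^\xi_j:j<k\}$ for a fixed $k$. If no $t^\xi_j$ is comparable with any $t^\zeta_l$, then $p_\xi$ and $p_\zeta$ are compatible.

Suppose that there are no such $\xi\neq\zeta$, and fix a uniform ultrafilter $\mathcal U$ on $\kappa$. Each node has fewer than $\kappa$ predecessors, and the sets $w_\zeta\setminus w$ are pairwise disjoint. So for each $\xi$ there are $j,l<k$ with $\{\zeta:t^\xi_j<t^\zeta_l\}\in\mathcal U$. The pair $(j,l)$ is the same for $\kappa$ many $\xi$. For these $\xi$, any two of the nodes $t^\xi_j$ have a common upper bound, so they form a chain of size $\kappa$. This is a contradiction.
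\end{proof}

\begin{thm}\label{thm:char}
Suppose that $\kappa>|T|$ and that there is a $\kappa$-Suslin tree. The following are equivalent.
\begin{enumerate}
\item $T$ is NATP.
\item Every powerfully $\kappa$-cc $T$-poset has property $K_n(\kappa)$ for all $n$.
\item Every powerfully $\kappa$-cc $T$-poset is $\kappa$-Knaster.
\item Every powerfully $\kappa$-cc $T$-poset is productively $\kappa$-cc.
\item If a family has no pairwise consistent subset of size $\kappa$, then no powerfully $\kappa$-cc forcing adds a consistent subset of it of size $\kappa$.
\end{enumerate}
If $\kappa$ is countably closed, they are also equivalent to:
\begin{enumerate}
\item[(6)] Every powerfully $\kappa$-cc $T$-poset has precaliber $\kappa$.
\end{enumerate}
The same equivalences hold with ``NSOP$_1$'' in place of ``NATP'' and ``$\kappa$-cc'' in place of ``powerfully $\kappa$-cc''.
\end{thm}
\begin{proof}
In both versions, (1) implies (2), (5), and for countably closed $\kappa$ also (6), by Corollary \ref{cor:knaster} and Theorem \ref{thm:nonew}. Also $(6)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$. It remains to show that (4) and (5) fail when (1) does. Let $U$ be a $\kappa$-Suslin tree. With its order reversed, $U$ is a $\kappa$-cc poset which adds a chain of size $\kappa$ to $U$.

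Suppose that $T$ has ATP. By Lemmas \ref{lem:realize} and \ref{lem:bmr}, $\AC(U)$ is a powerfully $\kappa$-cc $T$-poset. The conditions $(\{t\},t)$, $t\in U$, are pairwise incompatible in $\AC(U)\times U$, so (4) fails. The family given by Lemma \ref{lem:realize} has no pairwise consistent subset of size $\kappa$. But $\AC^\omega(U)$ preserves the regularity of $\kappa$ and covers this family by countably many consistent sets. So (5) fails.

Suppose that $T$ has SOP$_1$. Then $\CH(U)$ is a $\kappa$-cc $T$-poset. For $t\in U$, choose distinct immediate successors $t_0,t_1$. If $s\neq t$ and the height of $s$ is at most that of $t$, then $s_0\le t_0$ and $s_1\le t_1$ cannot both hold. Hence the conditions $(\{t_0\},\{t_1\})$ are pairwise incompatible in $\CH(U)^2$, and (4) fails. The family given by Lemma \ref{lem:realize} has no pairwise consistent subset of size $\kappa$, and forcing with $U$ adds a consistent one. So (5) fails.
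\end{proof}

\begin{cor}
A countable theory $T$ is NATP if and only if, in every generic extension, every powerfully ccc $T$-poset is Knaster. It is enough to consider the extension by one Cohen real.
\end{cor}
\begin{proof}
A Cohen real adds a Suslin tree \cite{Sh84}. Apply Corollary \ref{cor:knaster} and Theorem \ref{thm:char} with $\kappa=\aleph_1$.
\end{proof}

The Suslin tree cannot simply be omitted from Theorem \ref{thm:char}, since under $\mathrm{MA}_{\aleph_1}$ every ccc poset has precaliber $\aleph_1$. But a change of the test problem gives a characterization with no extra hypothesis.

\begin{thm}\label{thm:special}
Let $\lambda\ge|T|$. The following are equivalent.
\begin{enumerate}
\item $T$ is NATP.
\item If a tree $U$ is not $\lambda$-special, then every powerfully $\lambda^+$-cc $T$-poset forces that $U$ is not $\lambda$-special.
\end{enumerate}
\end{thm}
\begin{proof}
(1$\Rightarrow$2) Suppose that $U$ is not $\lambda$-special, that $Q$ is a powerfully $\lambda^+$-cc $T$-poset, and that $q\in Q$ forces $\dot f:U\to\lambda$ to be injective on chains. For each $t\in U$, choose $p_t\le q$ deciding $\dot f(t)$. The subsets of $U$ which are unions of $\lambda$ antichains form a $\lambda^+$-complete proper ideal $J$. So there is a positive set $I$ on which the decided value and the shape $\varphi$ of $p_t$ are constant. This gives a $\varphi$-system $(p_t,a_t)_{t\in I}$ in $Q$, in which $\{s,t\}$ is inconsistent whenever $s<t$.

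Let $(\A,S)$ be a state. The minimal elements of $S$ form an antichain, and nodes lying above different minimal elements are incomparable. So if $\{t\in S:t>s\}$ were in $J$ for every minimal $s\in S$, then $S$ would be in $J$. Hence this set is positive for some $s\in S$. Taking $F=\{s\}$, we see that the system is $1$-obstructed. By Lemma \ref{lem:atp}, $T$ has ATP.

(2$\Rightarrow$1) Let $U$ be the tree of injective functions from ordinals into $\lambda$, ordered by extension. It has no chain of size $\lambda^+$. It is not $\lambda$-special, by Kurepa's argument: if $f:U\to\lambda$ were injective on chains, then the recursion $t(\alpha)=f(t\res\alpha)$ would define an injection $t:\lambda^+\to\lambda$. If $T$ has ATP, then $\AC^\omega(U)$ is a powerfully $\lambda^+$-cc $T$-poset by Lemmas \ref{lem:realize} and \ref{lem:bmr}, and it forces $U$ to be $\lambda$-special.
\end{proof}

\subsection{The three gaps}

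It remains to locate TP$_2$. It corresponds to the L\'evy collapse of an inaccessible cardinal.

\begin{prop}\label{prop:ntp2}
Let $\kappa>|T|$ be inaccessible. The following are equivalent.
\begin{enumerate}
\item $T$ is NTP$_2$.
\item Every powerfully $\kappa$-cc $T$-poset is bounded.
\item Every $T$-poset with precaliber $\kappa$ is bounded.
\end{enumerate}
\end{prop}
\begin{proof}
(1$\Rightarrow$2) Let $Q$ be a powerfully $\kappa$-cc $T$-poset which is not bounded. By recursion on $\alpha<\kappa$, we choose a row $(p^\alpha_j)_{j<\omega}$ of pairwise incompatible conditions of the same shape, such that:
\begin{enumerate}
\item[($*$)] if $A\in Q$ is a finite union of conditions from earlier rows, then the compatibility of $A$ with $p^\alpha_j$ does not depend on $j$.
\end{enumerate}
This is possible by the pigeonhole principle. There are at most $|\alpha|+\aleph_0$ such $A$, and $Q$ has $(2^{|\alpha|+|T|})^+$ pairwise incompatible conditions. Choose an unbounded $I\subseteq\kappa$ whose rows all have the same shape $\varphi$.

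Fix $m\geq1$. We construct $\alpha_0<\alpha_1<\cdots$ in $I$ and unbounded sets $S_k\subseteq I$ such that, writing
\[
\A_k=\Bigl\{\bigcup_{i<k}p^{\alpha_i}_{g(i)}:g\in m^k\Bigr\},
\]
the set $S_k$ lies above $\alpha_0,\dots,\alpha_{k-1}$, and $A\cup p^\alpha_j\in Q$ for all $A\in\A_k$, $\alpha\in S_k$ and $j<m$. Start with $S_0=I$. Given $S_k$, apply Lemma \ref{lem:cc}, with the ideal of bounded sets, to the conditions $s_\alpha=(A\cup p^\alpha_j)_{A\in\A_k,\,j<m}$ for $\alpha\in S_k$. We get $\alpha_k\in S_k$ such that
\[
S_{k+1}=\{\beta\in S_k:\beta>\alpha_k\text{ and $s_\beta$ is compatible with }s_{\alpha_k}\}
\]
is unbounded. For $\beta\in S_{k+1}$, $A\in\A_k$ and $j<m$, we have $A\cup p^{\alpha_k}_j\cup p^\beta_j\in Q$. By ($*$), $A\cup p^{\alpha_k}_j\cup p^\beta_l\in Q$ for all $l<m$, as required.

So $(p^{\alpha_i}_j)_{i<\omega,\,j<m}$ is an array with pairwise inconsistent rows and consistent paths. Since $m$ was arbitrary, $\varphi$ has TP$_2$ by compactness.

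(2$\Rightarrow$3) is clear.

(3$\Rightarrow$1) Suppose that $T$ has TP$_2$. By compactness, there is a TP$_2$ array of distinct parameters $(a_{\alpha,\beta})_{\beta<\alpha<\kappa}$, with rows indexed by $\alpha$. The associated $T$-poset is isomorphic to the poset of finite partial regressive functions on $\kappa$. It is not bounded, since row $\alpha$ gives $|\alpha|$ pairwise incompatible conditions. Among $\kappa$ conditions there are $\kappa$ whose domains form a $\Delta$-system and which agree on its root. So it has precaliber $\kappa$.
\end{proof}

We can now prove the statement displayed in the introduction. In $L$, its hypothesis on Suslin trees holds at every inaccessible cardinal which is not weakly compact \cite{Jen}.

\begin{thm}\label{thm:gaps}
Let $\kappa>|T|$ be inaccessible, and suppose that there is a $\kappa$-Suslin tree.
\begin{enumerate}
\item[(i)] $T$ is NTP$_2$ if and only if every $T$-poset with precaliber $\kappa$ is bounded.
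\item[(ii)] $T$ is NATP if and only if every powerfully $\kappa$-cc $T$-poset has precaliber $\kappa$.
\item[(iii)] $T$ is NSOP$_1$ if and only if every $\kappa$-cc $T$-poset is powerfully $\kappa$-cc.
\item[(iv)] $T$ is simple if and only if every $\kappa$-cc $T$-poset is bounded.
\end{enumerate}
\end{thm}
\begin{proof}
Item (i) is Proposition \ref{prop:ntp2}. Items (ii) and (iii) follow from Theorem \ref{thm:char}, whose proof gives, in a theory with SOP$_1$, a $\kappa$-cc $T$-poset whose square is not $\kappa$-cc. If $T$ is simple, then every $\kappa$-cc $T$-poset is bounded by (iii) and Proposition \ref{prop:ntp2}. Conversely, if every $\kappa$-cc $T$-poset is bounded, then the conditions in (i) and (iii) hold, using Fact \ref{fact:bounded}. So $T$ is simple by Fact \ref{fact:trees}(iii).
\end{proof}

\begin{rmk}
This gives a precise reading of ``NATP = NSOP$_1$ + NTP$_2$''. For $\kappa$ as above, each entry of the following table is equivalent to the statement that all $T$-posets satisfying the condition of its row satisfy the condition of its column.
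\[
\begin{array}{l|cc}
 & \text{bounded} & \text{precaliber }\kappa\\ \hline
\kappa\text{-cc} & \text{simple} & \text{NSOP}_1\\
\text{powerfully }\kappa\text{-cc} & \text{NTP}_2 & \text{NATP}
\end{array}
\]
Thus NATP takes its hypothesis from NTP$_2$ and its conclusion from NSOP$_1$.
\end{rmk}

\section{Kim's lemma for NATP}\label{sec:kim}

In this section we characterize NATP by Kim-dividing. Let $M$ be a model. A formula $\varphi(x,b)$ {\it Kim-divides over $M$} if there is a global $M$-invariant type $q\supseteq\tp(b/M)$ such that $\{\varphi(x,b_i)\}_{i<\omega}$ is inconsistent for a Morley sequence $(b_i)_{i<\omega}$ of $q$ over $M$. A global type $p(z)$ is an {\it heir-coheir} over $M$ if it is finitely satisfiable in $M$ and, whenever $\psi(z,w)\in\L(M)$ and $\psi(z,c)\in p$, there is $c'\in M$ with $\psi(z,c')\in p$.

Hanson \cite{Han} showed that Kim's lemma for Morley sequences of heir-coheirs is equivalent to the absence of the comb tree property. He also showed that NATP implies Kim's lemma for strongly bi-invariant types, which include the types all of whose Morley powers are heir-coheirs, and he asked about the converse. We do not address that question. We obtain an equivalence by allowing a new heir-coheir at each scale.

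\begin{dfn}
Given a sequence $(b_i)_{i<\omega}$, write $B_n=(b_i)_{i<2^n}$ and $B_n'=(b_i)_{2^n\le i<2^{n+1}}$. We call it a {\it doubling sequence over $M$} if for each $n$ there is an heir-coheir $p_n$ over $M$ such that $B_n\models p_n\res M$ and $B'_n\models p_n\res MB_n$.
\end{dfn}

For example, if all Morley powers of $p$ are heir-coheirs over $M$, then a Morley sequence of $p$ is a doubling sequence. As with heir-coheirs themselves, doubling sequences need not exist in every type over every model.

\begin{lemma}\label{lem:kim1}
Suppose that $\varphi(x,b_0)$ Kim-divides over $M$, and that $\{\varphi(x,b_i)\}_{i<\omega}$ is consistent for some doubling sequence $(b_i)_{i<\omega}$ over $M$. Then $T$ has ATP.
\end{lemma}
\begin{proof}
Let $q$ witness Kim-dividing, so that the instances of $\varphi$ along its Morley sequences are $k$-inconsistent for some $k\geq2$. Let $p_n$ be as in the definition, and put $q_n=p_n\res M$. By invariance, if $D\models q_n$ and $D'\models p_n\res MD$, then $(D,D')\models q_{n+1}$. By induction on $h$, we find $(c_\eta)_{\eta\in2^{\le h}}$ such that
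\begin{enumerate}
\item[(a)] for each antichain $X$, all $c_\eta$ with $\eta\in X$ occur among the $2^h$ entries of a single realization of $q_h$,
\item[(b)] $c_\eta\models q\res M(c_\nu)_{\nu\rhd\eta}$ for each $\eta$.
\end{enumerate}
By (a), antichains give consistent sets. By (b), chains are Morley sequences of $q$ in reverse order. So compactness gives $k$-ATP, and Fact \ref{fact:trees}(i) applies.

For $h=0$, take $c_\emptyset=b_0$. Given a tree for $h$, let $C$ be a tuple listing it together with realizations $D_1,\dots,D_m$ of $q_h$ witnessing (a). Let $D'\models p_h\res MC$. Since $p_h$ is an heir, $\tp(C/MD')$ is finitely satisfiable in $M$, so it extends to a global $M$-invariant type $s$. Since $D'\equiv_MD_1$, there is a copy $C'$ of $C$ over $M$ with $D'_1=D'$. Let $C''\models s\res MC'$. Then $C''\equiv_{MD'}C$, so $(D_i'',D')\models q_{h+1}$ for each $i$. Since $s$ is invariant and $D'_j\equiv_MD'$, we get $(D''_i,D'_j)\models q_{h+1}$ for all $i,j$.

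Place the trees listed in $C''$ and $C'$ in the cones of $\langle0\rangle$ and $\langle1\rangle$, and take a realization of $q\res MC'C''$ as the root. Then (b) holds, and (a) holds for antichains not containing the root. The root realizes $q_0$, so it is the first entry of some realization of $q_{h+1}$.
\end{proof}

For the converse we build a model and its heir-coheirs together, as in \cite{Han}. Strong indiscernibility makes the types at different scales fit together. An {\it $n$-block} is a tuple in $\omega^{<\omega}$ strongly isomorphic to the lexicographic enumeration of $2^n$. If $\bar\eta$ and $\bar\nu$ are $n$-blocks, then $0\coc\bar\eta$ and $1\coc\bar\nu$ are $n$-blocks, and together they form an $(n+1)$-block.

\begin{lemma}\label{lem:kim2}
If $\varphi(x,y)$ has ATP, then there are a model $M$ and a doubling sequence $(b_i)_{i<\omega}$ over $M$ such that $\{\varphi(x,b_i)\}_{i<\omega}$ is consistent and $\varphi(x,b_0)$ Kim-divides over $M$, as witnessed by a coheir.
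\end{lemma}
\begin{proof}
We construct a continuous elementary chain $(M_\alpha)_{\alpha<|T|^+}$ of models of size at most $|T|$, and a continuous increasing chain of types $\Gamma_\alpha$. Each $\Gamma_\alpha$ is the complete type over $M_\alpha$ of a tree indexed by $\omega^{<\omega}$ which is strongly indiscernible over $M_\alpha$ and witnesses ATP for $\varphi$. We can start by Lemma \ref{lem:realize} and Fact \ref{fact:trees}(iv).

At stage $\alpha$ we treat one formula $\psi(\bar z,w)\in\L(M_\alpha)$, where $\bar z$ consists of $2^n$ copies of $y$ for some $n$. By bookkeeping, every such formula over $M=\bigcup_\alpha M_\alpha$ is treated at some stage. Call the stage {\it active} if there are $(a_\eta)_\eta\models\Gamma_\alpha$ and $c$ such that $\psi(a_{\bar\eta},c)$ holds for all $n$-blocks $\bar\eta$. If so, let $(a^\alpha_\eta)_\eta$ and $c$ be such a tree and tuple. Otherwise, let $(a^\alpha_\eta)_\eta$ be any realization of $\Gamma_\alpha$, and let $c$ be empty. Choose $M_{\alpha+1}\succ M_\alpha$ containing this tree and $c$. Let $\Gamma_{\alpha+1}$ be the type over $M_{\alpha+1}$ of a strongly indiscernible tree based on $(a^\alpha_{0\coc\eta})_\eta$ over $M_{\alpha+1}$. Both $(a^\alpha_{0\coc\eta})_\eta$ and $(a^\alpha_{1\coc\eta})_\eta$ realize $\Gamma_\alpha$. In particular, $\Gamma_\alpha\subseteq\Gamma_{\alpha+1}$.

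Let $q_n$ be the complete type over $M$ which $\bigcup_\alpha\Gamma_\alpha$ assigns to the $n$-blocks. Both halves of a realization of $q_{n+1}$ realize $q_n$. The choice of $\Gamma_{\alpha+1}$ gives the following.
\begin{enumerate}
\item[(a)] If $\theta(\bar y,\bar z)\in q_{n+1}\res M_\alpha$ and $\bar\nu$ is an $n$-block, then $\theta(\bar y,a^\alpha_{1\coc\bar\nu})\in q_n$.
\item[(b)] The type $q_0(y)$ contains $\neg\exists x(\varphi(x,y)\wedge\varphi(x,a^\alpha_\emptyset))$ for every $\alpha$.
\item[(c)] If $\psi(\bar z,w)$ is treated at an active stage, then $\psi$ is {\it represented}, meaning that $\psi(\bar z,c)\in q_n$ for some $c\in M$.
\end{enumerate}

Let $q$ be the limit of the global types of the $a^\alpha_\emptyset$ along a uniform ultrafilter on $|T|^+$. It is a coheir over $M$, and it extends $q_0$ because $a^\alpha_\emptyset\models q_0\res M_\alpha$. By (b), the instances of $\varphi$ along a Morley sequence of $q$ are pairwise inconsistent.

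Fix $n$ and $D\models q_n$. We claim that the following set is finitely satisfiable in $M$:
\[
q_{n+1}(D,\bar z)\ \cup\ \{\neg\psi(\bar z,c):\psi\in\L(M)\text{ is not represented},\ c\in\M\}.
\]
A disjunction of formulas which are not represented is not represented. So it is enough to satisfy $\theta(D,\bar z)\wedge\neg\psi(\bar z,c)$ for one $\theta\in q_{n+1}$, one such $\psi$, and one $c$. Let $\beta$ be a stage at which $\psi$ is treated, and choose $\alpha\geq\beta$ such that $\theta$ is over $M_\alpha$. By (c), stage $\beta$ is not active. Since $(a^\alpha_{1\coc\eta})_\eta\models\Gamma_\beta$, there is an $n$-block $\bar\nu$ with $\models\neg\psi(a^\alpha_{1\coc\bar\nu},c)$. The tuple $a^\alpha_{1\coc\bar\nu}$ lies in $M$, and it satisfies $\theta(D,\bar z)$ by (a). This proves the claim.

Extend this set to a global type $p_n$ finitely satisfiable in $M$. Then $p_n\res M=q_n$, and $p_n$ is an heir because it contains no instance of a formula which is not represented. Choose $B_0\models q_0$, and recursively $B_n'\models p_n\res MB_n$ and $B_{n+1}=(B_n,B_n')$. By the invariance of $p_n$ and induction, $B_n\models q_n$ for all $n$. So we obtain a doubling sequence $(b_i)_{i<\omega}$. Since $n$-blocks are antichains, $\{\varphi(x,b_i)\}_{i<2^n}$ is consistent for every $n$.
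\end{proof}

Combining the two lemmas, we obtain the main statement of this section.

\begin{thm}\label{thm:kim}
The following are equivalent.
\begin{enumerate}
\item $T$ is NATP.
\item If $\varphi(x,b)$ Kim-divides over a model $M$, then $\{\varphi(x,b_i)\}_{i<\omega}$ is inconsistent for every doubling sequence $(b_i)_{i<\omega}$ over $M$ with $b_0=b$.
\item The statement in {\rm(2)} holds whenever the Kim-dividing is witnessed by a coheir.
\end{enumerate}
\end{thm}

\section{Examples}\label{sec:ex}

In this section we apply Section \ref{sec:cc} to some known theories, and ask two questions.

\begin{exam}
Real closed fields are NIP, hence NATP. Let $\F$ be an uncountable family of nonempty semialgebraic subsets of $K^d$, where $K$ is any real closed field. If $Q(\F)$ is powerfully ccc, then for each $n$, Corollary \ref{cor:knaster} gives an uncountable subfamily any $n$ members of which have a common point. This may be compared with Kurepa's theorem that the square of a Suslin line is not ccc. If there is a Suslin tree, then ``powerfully'' cannot be dropped, by Theorem \ref{thm:char}.
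\end{exam}

\begin{exam}
Let $\kappa$ be as in Theorem \ref{thm:gaps}. For the random graph, the four chain conditions coincide. For dense linear orders, only the third gap occurs. For an $\omega$-free PAC field $F$ of characteristic $0$, which is NSOP$_1$ and has TP$_2$, only the first gap occurs. The Hahn field $F((t^{\mathbb Q}))$, as a valued field, is NATP and has both TP$_2$ and the strict order property \cite[Section 4.3]{AKL}. So for its theory the first and third gaps occur, and the second does not.
\end{exam}

\begin{exam}
Let $T$ be the theory of atomless Boolean algebras, which has ATP \cite[Section 4.4]{AKL}. Any nontrivial Boolean algebra $B$ embeds in a model of $T$. For $\F=\{x\ne0\wedge x\le b:0\neq b\in B\}$, the poset $Q(\F)$ is forcing equivalent to $B$. So for this theory and $\kappa=\aleph_1$, conditions (2)--(4) of Theorem \ref{thm:char} are unrestricted fragments of Martin's axiom, of the kind studied in \cite{TV}, and they are independent of ZFC. For a countable NATP theory they are theorems of ZFC.
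\end{exam}

The first question asks whether Suslin trees are the only reason for the difference between NATP and NSOP$_1$ in Theorem \ref{thm:char}.

\begin{question}
Let $T$ be NATP and $\kappa>|T|$. If some $\kappa$-cc $T$-poset is not $\kappa$-Knaster, must there be a $\kappa$-Suslin tree?
\end{question}

\begin{question}
For countably closed $\kappa$, can ``pairwise consistent'' be replaced by ``consistent'' in the NATP case of Theorem \ref{thm:nonew}?
\end{question}

\end{document}
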